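\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\Orth}{\mathrm O}
\newcommand{\TOpl}{\widetilde{\mathrm O}^+}
\newcommand{\II}{II_{2,26}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Moduli of split polarised O'Grady varieties and a symmetrised
Borcherds product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gritsenko, Hulek and Sankaran proved that the moduli spaces of
ten-dimensional O'Grady varieties with a split polarisation of degree
$2d$ are of general type if $d$ is not a power of $2$. We give a short
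proof, in which the quasi pull-back of the Borcherds form is replaced
by its sum with one translate. No classification of lattices or of
root subsystems is needed, and the proof applies to every $d$ other
than $1$, $2$ and $4$.
\end{abstract}

\section{Introduction}

O'Grady's irreducible symplectic manifolds of dimension ten \cite{OG}
have polarised moduli spaces of dimension $21$. Each of these dominates
a modular variety of orthogonal type. For a split polarisation the
modular group contains the stable orthogonal group with index~$2$. The
main theorem of Gritsenko, Hulek and Sankaran in \cite{GHS4} says that
in this case the modular variety is of general type, provided that the
Beauville degree $2d$ is not a power of~$2$. In this paper we give a
simpler proof, valid for all $2d\ne2,4,8$: see Theorem~\ref{main}.

We keep the strategy of \cite{GHS1} and \cite{GHS4}, which is to find a
cusp form of weight less than $21$ that vanishes on the ramification
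divisor. A vector $l\in E_6$ of square $2d$, orthogonal to $n$ pairs of
roots, gives a quasi pull-back $F_l$ of the Borcherds form $\Phi_{12}$.
It has weight $12+n$, but in general it is only known to be modular for
the stable orthogonal group. In \cite{GHS4} modularity for the larger
group is obtained by requiring $l$ to be fixed by the involution of the
Dynkin diagram. This requirement leads to the root system $F_4$, to a
case analysis of the subsystems of $E_6$ preserved by the involution,
and to the exclusion of the powers of~$2$.

Our main observation is that the requirement can be dropped. The sum of
$F_l$ and its translate by the other coset is always modular for the
larger group. It is never zero, because the weight $12+n$ of $F_l$ has
the same parity as its order of vanishing $36-n$ along $l^\perp$
(Proposition~\ref{sym}). With no symmetry to respect, we can read off a
suitable $l$ from a decomposition of $2d$ or $2d-2$ into three squares
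(Section~\ref{vectors}).

The second simplification concerns the ramification divisor. As in
\cite{GHS4}, one has to know that certain lattices of rank $6$ and
determinant at most $12$ have many roots. There they are identified in
the tables of Conway and Sloane \cite{CS}. We get the required bound
from one application of Poisson summation (Lemma~\ref{poisson}). This
way of counting short vectors comes from the work of Cohn, Elkies and
Kumar on sphere packings (\cite{CE}, \cite[Section~2]{CK}).

No result of \cite{GHS4} is assumed. We quote the general theorems on
which that paper also rests, two of them in later versions: the
criterion for general type as corrected by Ma \cite{Ma2}, and the
cuspidality of quasi pull-backs as proved in \cite{GHS5}, where no
condition on the discriminant group is needed.

Among later results, Ma's finiteness theorem \cite[Theorem~1.1]{Ma1}
gives general type for all sufficiently large $d$, including large
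powers of $2$. As far as we know, the statement for all powers $d\ge8$
is new. Barros, Beri, Brakkee and Flapan \cite{BBBF} treat the
non-split polarisations. For split polarisations of
$\mathrm{K3}^{[n]}$-type they also meet an extension of index~$2$, and
they deal with it, like \cite{GHS4}, by choosing special embeddings.

\section{Split polarisations and the modular group}

All lattices are even. For a primitive vector $r$ of a lattice $M$ we
define $\dv(r)>0$ by $(r,M)=\dv(r)\ZZ$. If $M$ has signature $(2,b)$,
we fix a component $\cD(M)$ of
$$
\{[Z]\in\PP(M\otimes\CC)\mid (Z,Z)=0,\ (Z,\bar Z)>0\}
$$
and write $\cD(M)^\bullet$ for the cone over it, without the origin.
The group $\Orth^+(M)$ consists of the isometries that preserve
$\cD(M)$, and the \emph{stable orthogonal group} $\TOpl(M)$ is the
normal subgroup acting trivially on $M^\vee/M$. A vector $r\in M$ with
$r^2<0$ defines a reflection $\sigma_r$ of $M\otimes\QQ$ and a divisor
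$\cD_r=\{[Z]\in\cD(M)\mid (Z,r)=0\}$.

Throughout the paper we put
$$
L_0=2U\oplus2E_8(-1)\oplus A_2(-1),\qquad
L=L_0\oplus\ZZ l,\qquad l^2=-2d,\qquad l^*=l/2d.
$$
Thus $L$ has signature $(2,21)$ and $|\det L|=6d$. The modular group
and the modular variety are
$$
\Gamma=\{g\in\Orth^+(L)\mid g(l^*)\equiv l^*\bmod L\},\qquad
M_{A,2d}=\Gamma\backslash\cD(L).
$$
In \cite{GHS4}, $L$ and $\Gamma$ are called $L_{A,2d}$ and
$\Orth_G(L_{A,2d})$.

The Beauville lattice of a ten-dimensional O'Grady variety is
$L_A=U\oplus L_0$ (see \cite{Ra}). A primitive polarisation $h\in L_A$
is \emph{split} if $\dv(h)=1$. Let $\cM_h$ be the moduli space of
O'Grady varieties with a split polarisation of degree $h^2=2d$. The two
statements of this section are known (\cite{GHS4}, \cite{Ma2}), and we
include their short proofs.

\begin{proposition}\label{period}
Each component of $\cM_h$ has a dominant morphism with finite fibres to
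$M_{A,2d}$.
\end{proposition}

\begin{proof}
By \cite[Theorem~1.5]{GHS3}, the period map is such a morphism to the
quotient of $\cD(h^\perp)$ by the group of isometries of $L_A$ that fix
$h$ and preserve $\cD(h^\perp)$. We identify this quotient.

In a lattice containing $2U$, the orbit of a primitive vector $h$
depends only on $h^2$ and on the class of $h/\dv(h)$ in the
discriminant group (Eichler's criterion, \cite[Proposition~3.3]{GHS2}).
So we may take $h=u_1+du_2$, where $u_1,u_2$ is the standard basis of
the summand $U$. Then $h^\perp=L$ with $l=u_1-du_2$, and $L_A$ is
generated by $L$, $h$ and $u_2=h/2d-l^*$. Extend $g\in\Orth^+(L)$ to
$L_A\otimes\QQ$ by $g(h)=h$. The extension preserves $L_A$ exactly when
$g(u_2)-u_2=l^*-g(l^*)$ lies in $L_A\cap(L\otimes\QQ)=L$, that is, when
$g\in\Gamma$.
\end{proof}

Let $\tau=-\sigma_l$. This involution is $-1$ on $L_0$ and fixes $l$.
It fixes $\cD_l$ pointwise, so $\tau\in\Gamma$, and $\det\tau=1$ because
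$L_0$ has rank $22$.

\begin{lemma}\label{group}
We have $\Gamma=\TOpl(L)\cup\tau\,\TOpl(L)$. If $d\ne1,2,4$, then no
$g\in\Gamma$ satisfies $(g+1)^3=0$.
\end{lemma}

\begin{proof}
An element of $\Gamma$ fixes the class of $l^*$ in $L^\vee/L$. It
therefore preserves the orthogonal complement
$L_0^\vee/L_0\cong\ZZ/3\ZZ$ of this class, and acts on it by $\pm1$.
Since $\tau$ acts by $-1$, the first claim follows. If $(g+1)^3=0$,
then applying this to $l^*$ gives $8l^*\in L$, so $d$ divides $4$.
\end{proof}

\section{Cusp forms and the symmetrised quasi pull-back}

Our aim is the following result, which contains the main theorem of
\cite{GHS4}.

\begin{theorem}\label{main}
For every positive integer $d\ne1,2,4$, the variety $M_{A,2d}$ is of
general type. So is each component of the moduli space of
ten-dimensional O'Grady varieties with a split polarisation of
Beauville degree $2d$.
\end{theorem}

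We first state the two general theorems that we use. Let $M$ have
signature $(2,b)$ with $b\ge3$, and let $\Delta<\Orth^+(M)$ have finite
index. A holomorphic function $F$ on $\cD(M)^\bullet$ is modular of
weight $k$ and character $\det$ if
$$
F(tZ)=t^{-k}F(Z)\quad(t\in\CC^*),\qquad
F(gZ)=\det(g)F(Z)\quad(g\in\Delta).
$$
Those that vanish at all cusps form the space $S_k(\Delta,\det)$.

\begin{theorem}[\cite{GHS1}, \cite{Ma2}]\label{trick}
Suppose that $b\ge9$ and that no $g\in\Delta$ satisfies $(g+1)^3=0$.
Suppose that some non-zero form in $S_k(\Delta,\det)$, with $k<b$,
vanishes on $\cD_r$ for every primitive $r\in M$ of negative square
such that $\sigma_r\in\Delta$ or $-\sigma_r\in\Delta$. Then
$\Delta\backslash\cD(M)$ is of general type.
\end{theorem}

This is the low weight cusp form trick \cite[Theorem~1.1]{GHS1}, in the
form given in \cite[Theorem~1.2]{Ma2}. The divisors $\cD_r$ in the
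statement make up the ramification divisor
\cite[Corollary~2.13]{GHS1}. The hypothesis on $\Delta$ excludes
irregular cusps: if there is one, then $-E\in\Delta$ for a rational
Eichler transvection $E$ \cite[Proposition~3.1]{Ma2}, and $(E-1)^3=0$.

A \emph{root} of $\II=2U\oplus3E_8(-1)$ is a vector of square $-2$. For
a definite lattice $T$ we denote by $n(T)$ the number of pairs $\pm s$
of roots of $T$, that is, of vectors with $|s^2|=2$. Borcherds
\cite{Bo} constructed a modular form $\Phi_{12}$ of weight $12$ and
character $\det$ for $\Orth^+(\II)$. Its divisor is the sum of the
$\cD_s$ over all pairs $\pm s$ of roots, each with multiplicity one.

\begin{theorem}[{\cite{BKPS}, \cite[Theorem~8.2 and
Corollary~8.12]{GHS5}}]\label{qpb}
Let $M\subset\II$ be a primitive sublattice of signature $(2,b)$,
$b\ge3$, with orthogonal complement $K$. If $n(K)\ge1$, then the quasi
pull-back
$$
\left.\frac{\Phi_{12}(Z)}{\prod_{\pm s}(Z,s)}\right|_{\cD(M)^\bullet}
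$$
belongs to $S_{12+n(K)}(\TOpl(M),\det)$. Here the product has one
factor for each pair of roots of $K$.
\end{theorem}

Fix a copy of $A_2$ in $E_8$. Its orthogonal complement is $E_6$, so we
obtain a primitive embedding $L_0\subset\II$ with complement $E_6(-1)$.
For $l\in E_6$ put $n_l=n(l^\perp_{E_6})$. We call $l$
\emph{admissible} if
\begin{equation}\label{adm}
(l,E_6)=\ZZ\qquad\text{and}\qquad 1\le n_l\le8.
\end{equation}
In this section and the next we fix an admissible vector $l$ of square
$2d$. Regarding it as a vector of $E_6(-1)$, we get an embedding
$L=L_0\oplus\ZZ l\subset\II$.

This embedding is primitive. Indeed, suppose that $x+tl\in\II$ with
$x\in L_0\otimes\QQ$ and $t\in\QQ$. Pairing with $E_6(-1)$ shows that
$t\in\ZZ$, and then $x\in L_0$. Hence Theorem~\ref{qpb} applies, with
$K=l^\perp_{E_6(-1)}$, and gives a form
$$
F_l\in S_{12+n_l}(\TOpl(L),\det).
$$
For $r\in L$ with $r^2<0$, let $T_r$ be the orthogonal complement of
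$r^\perp_L$ in $\II$. It is negative definite of rank $6$ and
contains~$K$.

\begin{lemma}\label{order}
Near a very general point $Z_0$ of the cone over $\cD_r$ we have
$$
F_l(Z)=u(Z)\,(Z,r)^{n(T_r)-n_l},
$$
where $u$ is holomorphic and $u(Z_0)\ne0$.
\end{lemma}

\begin{proof}
The cone over $\cD_r$ spans $r^\perp_L\otimes\CC$, so the roots of
$\II$ orthogonal to $Z_0$ are exactly the roots of $T_r$. Near $Z_0$
the form $\Phi_{12}$ is therefore a unit times the product of the
$n(T_r)$ corresponding linear forms $(Z,s)$. The $n_l$ factors with
$s\in K$ are divided out. Each other factor is non-zero on
$L\otimes\CC$ and zero on $r^\perp_L$, so it restricts to a non-zero
multiple of $(Z,r)$.
\end{proof}

\begin{proposition}\label{sym}
The function $G_l(Z)=F_l(Z)+F_l(\tau Z)$ is a non-zero element of
$S_{12+n_l}(\Gamma,\det)$.
\end{proposition}

\begin{proof}
The involution $\tau$ normalises $\TOpl(L)$ and permutes the cusps, so
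both summands lie in $S_{12+n_l}(\TOpl(L),\det)$. Also
$G_l(\tau Z)=G_l(Z)$ and $\det\tau=1$. By Lemma~\ref{group} it follows
that $G_l\in S_{12+n_l}(\Gamma,\det)$.

Now apply Lemma~\ref{order} with $r=l$. The lattice $T_l=E_6(-1)$ has
$36$ pairs of roots, so $F_l(Z)=u(Z)(Z,l)^{36-n_l}$ near $Z_0$. The
reflection $\sigma_l$ fixes $Z_0$ and changes the sign of $(Z,l)$.
Hence, near $Z_0$,
\begin{align*}
F_l(\tau Z)&=(-1)^{12+n_l}F_l(\sigma_lZ)\\
&=(-1)^{12+n_l}(-1)^{36-n_l}\,u(\sigma_lZ)\,(Z,l)^{36-n_l}.
\end{align*}
The two signs cancel, and
$$
G_l(Z)=\bigl(u(Z)+u(\sigma_lZ)\bigr)(Z,l)^{36-n_l}.
$$
The first factor takes the value $2u(Z_0)\ne0$ at $Z_0$, so $G_l\ne0$.
\end{proof}

\section{The ramification divisor and Poisson summation}

We show next that $G_l$ has the zeros required by Theorem~\ref{trick}.
Following \cite{GHS1} and \cite{GHS4}, we compare the roots of $T_r$
with those of $K$. The determinant bound below also occurs in
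\cite{GHS4}; it is all that we need to know about $T_r$.

\begin{lemma}\label{det}
Let $r\in L$ be primitive with $r^2<0$. If $-\sigma_r\in\Gamma$, then
$\det T_r\le12$.
\end{lemma}

\begin{proof}
Put $r^2=-2m$ and $\delta=\dv(r)$, so that
$\sigma_r(v)=v+\frac{(v,r)}{m}r$. Since $\sigma_r$ preserves $L$ and
$r$ is primitive, $m$ divides $\delta$. Since $-\sigma_r\in\Gamma$, we
have
$$
l^*+\sigma_r(l^*)=\frac ld+\frac{(l^*,r)}{m}\,r\in L.
$$
Here $(l^*,r)\in\ZZ$. Multiplying by $m$ gives $ml/d\in L$, so $d$
divides $m$.

The sublattice $r^\perp_L\oplus\ZZ r$ has index $2m/\delta$ in $L$,
whence $2m\,|\det r^\perp_L|=6d\,(2m/\delta)^2$. As $r^\perp_L$ is
primitive in the unimodular lattice $\II$, we conclude that
\[
\det T_r=|\det r^\perp_L|=\frac{12dm}{\delta^2}\le12.\qedhere
\]
\end{proof}

\begin{lemma}\label{poisson}
If $T$ is an even definite lattice of rank $6$ with $\det T\le12$, then
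$n(T)>8$.
\end{lemma}

\begin{proof}
We may assume that $T\subset\RR^6$ is positive definite. With the
kernel $e^{-2\pi i(x,y)}$, the Fourier transform of $e^{-tx^2}$ is
$(\pi/t)^3e^{-\pi^2y^2/t}$. Differentiating at $t=1$, we obtain the
Fourier pair
$$
f(x)=(4-x^2)\,e^{-x^2},\qquad
\hat f(y)=\pi^3(1+\pi^2y^2)\,e^{-\pi^2y^2}.
$$
The function $\hat f$ is positive, while $f\le0$ at every point of $T$
other than $0$ and the roots. By Poisson summation,
$$
4+4e^{-2}n(T)\ \ge\ \sum_{x\in T}f(x)
=\frac1{\sqrt{\det T}}\sum_{y\in T^\vee}\hat f(y)
\ \ge\ \frac{\pi^3}{\sqrt{12}}>\frac{31}{3.5}>8.8.
$$
Thus $n(T)>1.2\,e^2>8$.
\end{proof}

\begin{corollary}\label{branch}
Let $r\in L$ be primitive with $r^2<0$. If $\sigma_r$ or $-\sigma_r$
lies in $\Gamma$, then $G_l$ vanishes on $\cD_r$.
\end{corollary}

\begin{proof}
If $\sigma_r\in\Gamma$, this follows from $G_l(\sigma_rZ)=-G_l(Z)$. If
$-\sigma_r\in\Gamma$, then $n(T_r)>8\ge n_l$ by Lemmas~\ref{det}
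and~\ref{poisson}, so $F_l$ vanishes on $\cD_r$ by Lemma~\ref{order}.
The same applies to $\tau r$, because
$-\sigma_{\tau r}=\tau(-\sigma_r)\tau\in\Gamma$. Since
$\tau\cD_r=\cD_{\tau r}$, both summands of $G_l$ vanish on $\cD_r$.
\end{proof}

\section{Admissible vectors in $E_6$ and sums of three squares}
\label{vectors}

It remains to find the vector $l$.

\begin{proposition}\label{exist}
If $d\ne1,2,4$, then $E_6$ contains an admissible vector of square $2d$.
\end{proposition}

\begin{proof}
We realise $E_8$ as the set of vectors in $\ZZ^8\cup(\ZZ+\frac12)^8$
with even coordinate sum, and take
$A_2=\langle e_6-e_7,\,e_7-e_8\rangle$. Then $E_6$ is given by
$x_6=x_7=x_8$. Its $36$ pairs of roots are represented by the $20$
integral roots $e_i\pm e_j$, $1\le i<j\le5$, and the $16$ half-integral
roots
$$
\tfrac12\bigl(\pm e_1\pm e_2-e_3\pm e_4\pm e_5
+\varepsilon(e_6+e_7+e_8)\bigr),
$$
where the four signs are arbitrary and determine $\varepsilon=\pm1$.
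We count these representatives.

Put $t=0$ if $d$ is odd and $t=1$ if $d$ is even. By the three squares
theorem of Legendre and Gauss (see \cite{Di}), a positive integer
congruent to $2$ modulo $4$ is a sum of three squares without common
factor. So we can write
$$
2d-2t^2=a^2+b^2+c^2,\qquad \gcd(a,b,c)=1.
$$
Exactly two of $a,b,c$ are odd. We arrange that $a\ge b\ge1$ are odd
and $c\ge0$ is even, and put
$$
l=(a,b,c,t,t,0,0,0)\in E_6.
$$
Then $l^2=2d$. The ideal $(l,E_6)$ contains $2a$, $2b$, $2c$ and the
odd number $a+c$, so it is $\ZZ$. The root $e_4-e_5$ is orthogonal to
$l$, so $n_l\ge1$. We show that $n_l\le7$. The half-integral roots
orthogonal to $l$ correspond to the choices of signs with
\begin{equation}\label{signs}
\pm a\pm b\pm t\pm t=c.
\end{equation}

1) Let $t=0$. If $c=0$, then $a\ne b$, because $\gcd(a,b)=1$ and
$d\ne1$. So \eqref{signs} has no solution, and the orthogonal roots are
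$e_i\pm e_j$ with $3\le i<j\le5$. Thus $n_l=6$.

If $c>0$, the orthogonal integral roots are $e_4\pm e_5$ and possibly
$e_1-e_2$. At most one choice of the first two signs satisfies
\eqref{signs}. Thus $n_l\le3+4$.

\smallskip
2) Let $t=1$. The orthogonal integral roots correspond to the pairs of
equal entries in $(a,b,1,1)$. If $a\ge3$, there are at most three such
pairs. Moreover $2a>4$, so for each sign of $b$ at most one sign of $a$
can occur in \eqref{signs}, and there are then at most two choices for
the last two signs. Thus $n_l\le3+4$.

If $a=1$, then $b=1$ and $2d=c^2+4$. Since $d\ne2,4$, we have $c\ge4$,
and \eqref{signs} has at most one solution. Thus $n_l\le6+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $l$ as in Proposition~\ref{exist}. By Proposition~\ref{sym}, $G_l$
is a non-zero cusp form for $\Gamma$ of character $\det$ and weight
$12+n_l<21$. Corollary~\ref{branch} and Lemma~\ref{group} give the
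remaining hypotheses of Theorem~\ref{trick}, so $M_{A,2d}$ is of
general type. A variety with a dominant, generically finite morphism to
a variety of general type is itself of general type. The statement
about the moduli spaces therefore follows from
Proposition~\ref{period}.
\end{proof}

\noindent{\bf Example.} \emph{The degree $2d=16$.} This is the smallest
degree covered by Theorem~\ref{main} and not by the main theorem of
\cite{GHS4}. From $14=3^2+1^2+2^2$ we get $l=(3,1,2,1,1,0,0,0)$, with
$n_l=6$. Up to the order of the coordinates, this vector is used at the
end of \cite{GHS4} to treat the double cover
$\TOpl(L)\backslash\cD(L)$. The form $G_l$, of weight $18$, gives
general type for $M_{A,16}$ itself.

\medskip
The degrees $2d=2$, $4$ and $8$ remain outside the method. As noted in
\cite{GHS4}, every vector of $E_6$ with one of these squares has
$n_l\ge10$, and it is conjectured there that the three modular
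varieties are not of general type.

\end{document}
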